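\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\dv}{\mathbf{d}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\hv}{\mathbf{h}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\tv}{\mathbf{t}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\zv}{\mathbf{z}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\herm}{\mathsf{H}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Virtual Full-Duplex Relaying by Volume Counting}
\author{Claude}
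\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hong and Caire derived achievable rates for a Gaussian multihop network in which
every stage is a pair of half-duplex relays that take turns and interfere with each other.
We give a short, self-contained proof of all the rates in their two-hop and multihop theorems.
Each error estimate is a union bound on a ratio of volumes of balls, and no coding theorem is invoked.
For Quantize reMap and Forward (QMF), the relay rounds its observation to a Poisson point set.
The interference then drops out by translation invariance, and neither typicality nor binning is needed.
For Compute and Forward (CoF), the relay rounds to a shifted lattice and remaps the result at random.
This takes the place of nested lattice codes, the compute-and-forward theorem,
and the inversion of finite-field equations at the destination.
\end{abstract}

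\section{Introduction}\label{sec:intro}

A half-duplex relay is silent while it listens, and so it wastes part of the channel.
Two such relays can recover the loss by taking turns. The price is that the relay
that transmits interferes with the relay that listens. With a single relay stage, the source knows this
interference and removes it by Dirty-Paper Coding (DPC) \cite{Costa,Chang,Rezaei}.
Hong and Caire \cite{HC} studied a chain of $K$ such ``virtual full-duplex'' stages. They found the rates of
Decode and Forward (DF), Amplify and Forward (AF), QMF \cite{ADT,NNC}, and CoF \cite{NG}.
In particular, QMF loses at most $\log(K+1)$ bits relative to ideal full-duplex relays,
and the rate of CoF at full power does not depend on $K$.
A logarithmic gap for other layered networks was obtained in \cite{KO}, and
DF and QMF were combined in \cite{HMHC}.

The proofs of these two rates rest on different machinery. The QMF analysis in \cite{HC,HMHC} uses
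joint typicality, the covering lemma and Wyner--Ziv binning, followed by a recursion for the distortion levels.
The CoF analysis imports the theorem of Nazer and Gastpar \cite{NG}. That theorem is proved with nested lattices, and
even the simplified construction in \cite{OE} needs one lattice that is good for quantization inside another that is good for coding.
The destination then solves the accumulated finite-field equations by an induction on binomial coefficients.
This leads to the question: \emph{how much of this machinery do the rates require?}

We show that none of it is required. In both schemes we let the relay round its observation
to a discrete set and transmit a random vector attached to the resulting point.
(i) For QMF the set is a Poisson process. A known interference only translates the ball in which the destination
looks for the relay's point, and the volume of that ball gives the expected number of candidates.
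(ii) For CoF the set is a coset of a single lattice. Given the past, the network is then a composition of
injections and random maps, and it suffices that two messages rarely collide.
Short arguments for DF, AF and DPC, with the same tools, complete the proof. All values of $K$ are treated at once.

The rates, and the use of earlier relay signals as side information, are due to \cite{HC}.
Our tools also have precedents. Decoding by volume comparison goes back to Shannon \cite{Shannon}.
Random relay maps without binning, and the collision argument, come from \cite{ACLY,ADT,NNC}.
Poisson codebooks were studied in \cite{AB}, and Poisson processes replace covering and packing lemmas in \cite{LA,LL}.
Wilson \emph{et al.}\ \cite{WNPS} decoded the sum of two ball-shaped lattice codewords, received with equal gains, by a minimum-angle rule.
The two facts that we use about a randomly shifted lattice are versions, for the uniform law on a ball, of lemmas that
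Campello, Dadush and Ling \cite{CDL} proved for Gaussian shaping on a point-to-point channel.
The lattice itself comes from Loeliger's averaging argument \cite{Loeliger}.
Our contribution is the proof that results from combining these ideas.

Section~\ref{sec:model} sets up the model and one elementary lemma.
Section~\ref{sec:main} states the rates, Section~\ref{sec:proof} proves them, and Section~\ref{sec:con} concludes.

\section{System Model}\label{sec:model}

Let $S>0$ be the SNR and $\gamma\ge0$ the inter-relay gain. Logarithms are in base 2, and
\[
C(x)=\log(1+x),\qquad r=\frac{S}{1+S},\qquad \Bc(P)=\{\xv\in\CC^n:\|\xv\|^2\le nP\}.
\]
The source is stage $0$, the relay pairs are stages $1,\dots,K$, and the destination is stage $K+1$.
The source has independent uniform messages $w_1,\dots,w_N\in\{1,\dots,2^{nR}\}$.
In time slot $i+k$, stage $k$ sends a block $\xv_{k,i}\in\Bc(S)$. We call the blocks with a given $i$ \emph{round $i$}.
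In each pair, one relay serves the odd rounds and the other serves the even rounds. With this indexing the channel of \cite{HC} is
\begin{align}
\yv_{k,i}&=\xv_{k-1,i}+\gamma\xv_{k,i-1}+\zv_{k,i},\qquad 1\le k\le K,\label{eq:model}\\
\yv_{K+1,i}&=\xv_{K,i}+\zv_{K+1,i},
\end{align}
where all noise entries are independent $\mathcal{CN}(0,1)$. Our relays compute $\xv_{k,i}$ from $\yv_{k,i}$ alone.
The initial blocks $\xv_{k,0}$ are fixed as part of the code.

A rate is \emph{achievable} if, for every smaller $R>0$ and every fixed $N$, there are codes whose error probability tends to $0$ as $n\to\infty$.
The pipeline factor $N/(N+K)$ disappears when $N\to\infty$ afterwards. As usual, it suffices to bound the average error of a random code.
The number of decoding decisions does not grow with $n$. By considering the first wrong one,
we may analyze each decision in the network where all earlier decisions are replaced by their correct values.

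\subsection{Decoding with Balls}

We write ``w.h.p.''\ for ``with probability tending to $1$ as $n\to\infty$.''
A random vector has \emph{power at most $P$} if it lies in $\Bc(P+\epsilon)$ w.h.p.\ for every $\epsilon>0$.
It is \emph{isotropic} if its law is invariant under unitary maps. A \emph{word} is a uniformly distributed point of $\Bc(S)$.
Words and noise blocks are isotropic, with powers at most $S$ and $1$. We shall often use $\vol\Bc(P)=P^n\vol\Bc(1)$.

\begin{lemma}\label{lem:ball}
(a) If $\uv$ and $\vv$ have powers at most $P$ and $P'$, and $\vv$ is isotropic given $\uv$, then $\uv+\vv$ has power at most $P+P'$.

(b) Let $\yv=\xv+\vv$, where $\xv$ is a word and $\vv$ is independent of $\xv$ with power at most $P>0$. For $c<C(S/P)$, define the test ball
\[
\Tc(\yv)=\tfrac{S}{S+P}\,\yv+\Bc(2^{-c}S).
\]
Then $\xv\in\Tc(\yv)$ w.h.p., while a word independent of $\yv$ lies in $\Tc(\yv)$ with probability at most $2^{-nc}$.
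\end{lemma}
\begin{IEEEproof}
(a) Given $\uv$ and $\|\vv\|$, the mean of $|\uv^\herm\vv|^2$ is $\|\uv\|^2\|\vv\|^2/n$. Hence $\uv^\herm\vv/n\to0$ in probability.
(b) By (a), the vector $\xv-\frac{S}{S+P}\yv=\frac{P\xv-S\vv}{S+P}$ has power at most $\frac{SP}{S+P}<2^{-c}S$.
Also, $\vol\Tc(\yv)=2^{-nc}\vol\Bc(S)$.
\end{IEEEproof}

By the union bound, the test therefore singles out $\xv$ among rival words independent of $\yv$,
provided that their expected number grows with exponential rate less than $C(S/P)$.

\section{Achievable Rates of the Multihop Channel}\label{sec:main}

The interference is handled by the source in DPC, by the relays in DF, and by the destination in AF, QMF and CoF.
To state the CoF rates, define for column vectors $\hv\in\CC^2$ and $\bv\in\ZZ[j]^2$
\begin{equation}\label{eq:sigma}
\sigma^2(\hv,\bv)=\bv^\herm(S^{-1}\mathbf{I}+\hv\hv^\herm)^{-1}\bv
=\min_{\alpha\in\CC}\left\{|\alpha|^2+S\|\alpha\hv-\bv\|^2\right\}.
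\end{equation}
Both expressions equal $S\|\bv\|^2-S^2|\hv^\herm\bv|^2/(1+S\|\hv\|^2)$.
For $\gamma>0$, let $\gamma_{\max}=\max\{\gamma/\lceil\gamma\rceil,\lfloor\gamma\rfloor/\gamma\}$.
Theorems 1 and 2 of \cite{HC} can be stated together as follows.

\begin{theorem}[Hong and Caire]\label{thm}
Let $\bv=(b_1,b_2)\in\ZZ[j]^2$ with $b_1\ne0$. For every $K\ge1$, the $(K+1)$-hop network achieves the rates
\begin{align*}
R_{\rm DF}&=\min\left\{C(S),\max\left\{C\left(\frac{S}{1+\gamma^2S}\right),\frac12C\big((1+\gamma^2)S\big)\right\}\right\},\\
R_{\rm AF}&=C\left(\left(\frac{1+S}{1+(1+\gamma^2)S}\right)^{K}\frac{r^{K+1}}{1-r^{K+1}}\right),\\
R_{\rm QMF}&=C\left(\frac{S^{K+1}}{(1+S)^{K+1}-S^{K+1}}\right)=-\log(1-r^{K+1}),\\
R_{\rm CoF}&=\min\left\{\log^+\frac{S}{\sigma^2((1,\gamma),\bv)},\,C(S)\right\},\\
R_{\text{\rm CoF-P}}&=\log S+K\log\gamma_{\max}^2\qquad(\gamma>0).
\end{align*}
For $K=1$ it also achieves $R_{\rm DPC}=C(S)$ and, by CoF with any $|\beta_0|,|\beta_1|\le1$, the rate
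\begin{equation}\label{eq:pa1}
\min\left\{\log^+\frac{S}{\sigma^2((\beta_0,\gamma\beta_1),\bv)},\,C(|\beta_1|^2S)\right\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
Section~\ref{sec:proof} treats the schemes in turn.
\end{IEEEproof}

The logarithmic gap can be read off directly: $C(S)-R_{\rm QMF}=\log(1+r+\dots+r^K)\le\log(K+1)$.

\begin{remark}
The statement in \cite{HC} asks only for $\bv\ne0$, although its decoder divides by $b_1$. Nothing is lost by excluding $b_1=0$. Indeed,
\begin{equation}\label{eq:chain}
C(S)+C\left(\frac{\gamma^2S}{1+S}\right)=C\big((1+\gamma^2)S\big).
\end{equation}
If $b_1=0$, the formula for $R_{\rm CoF}$ is at most the smaller term on the left, and hence at most $R_{\rm DF}$.
The rate \eqref{eq:pa1} never exceeds $R_{\rm DPC}$. \hfill$\lozenge$
\end{remark}

\section{Proof of Theorem~\ref{thm}}\label{sec:proof}

A \emph{random codebook} attaches an independent word to each element of its index set.
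Random codebooks, quantizers and maps are drawn afresh for every stage and every round.

\subsection{DF}\label{sec:DF}

This part is the standard argument. Every transmitter encodes its message with a random codebook, using a dummy message in round $0$.
The last hop works for $R<C(S)$ by Lemma~\ref{lem:ball}. A relay receives $\yv=\xv+\gamma\xv'+\zv$.
Lemma~\ref{lem:ball} with $\vv=\gamma\xv'+\zv$ covers $R<C(S/(1+\gamma^2S))$, which settles the case $\gamma=0$.

For the other term of $R_{\rm DF}$, use \eqref{eq:chain} to choose $c<C(S)$ and $c'<C(\gamma^2S/(1+S))$ with $R<c$ and $2R<c+c'$.
The relay tests the candidates for $\xv'$ against $\yv/\gamma$, with exponent $c'$.
For each survivor $\tilde\xv'$, it tests the candidates for $\xv$ against $\yv-\gamma\tilde\xv'$, with exponent $c$.
The true pair passes w.h.p. The expected number of passing pairs with a wrong $\xv$ is at most $(1+2^{n(R-c')})2^{n(R-c)}\to0$.

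\subsection{AF with Random Rotations}\label{sec:AF}

Since $R_{\rm AF}\le R_{\rm QMF}$, the achievability of $R_{\rm AF}$ will follow from Section~\ref{sec:QMF}.
Here we check that linear relays attain it. The source uses random codebooks, $\xv_{k,0}=0$, and
\[
\xv_{k,i}=\beta\,\Theta_{k,i}\yv_{k,i},\qquad \beta^2=\frac{S}{1+(1+\gamma^2)S},
\]
where the $\Theta_{k,i}$ are independent uniformly random unitary matrices. Because of these rotations,
Lemma~\ref{lem:ball}(a) applies to the sum \eqref{eq:model}, and also to the part of that sum due to noise.
By induction on $i$ and $k$, the block $\xv_{k,i}$ has power at most $\beta^2(S+\gamma^2S+1)=S$, and its noise part has power at most
\[
\beta^2\left(S(1-r^{k-1})+\gamma^2S(1-r^k)+1\right)=S(1-r^k).
\]
The destination subtracts the contributions of $w_1,\dots,w_{i-1}$ and inverts $\beta^K\Theta_{K,i}\cdots\Theta_{1,i}$.
This leaves $\xv_{0,i}$ plus independent noise of power at most $P=(1+S)(1-r^{K+1})/\beta^{2K}$.
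Lemma~\ref{lem:ball}(b) gives the rate $C(S/P)=R_{\rm AF}$.
To meet the power constraint surely, design the scheme for $S'<S$ and silence any block outside $\Bc(S)$.
W.h.p.\ no block is silenced, and we let $S'\to S$.

\begin{remark}
Unitary maps at AF relays are familiar from \cite{JH}. The rotation at stage $K$ plays no role above, so for $K=1$ a plain repeater suffices.
The scheme in \cite{HC} has no rotations. For $K\ge2$ and $\gamma>0$, the blocks $\xv_{1,i}$ and $\xv_{2,i-1}$ are then positively correlated,
and the gain $\beta$ makes stage $2$ exceed its power in steady state. The rotations repair this. \hfill$\lozenge$
\end{remark}

\subsection{QMF with Poisson Quantizers}\label{sec:QMF}

A \emph{quantizer of level $D$} is a Poisson process $\Qc\subset\CC^n$ of constant intensity $n/\vol\Bc(D)$.
Write its point nearest to a given $\yv$ as $\yv+\ev$. By translation invariance, the law of $\ev$ does not depend on $\yv$.
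Also, $\ev\in\Bc(D)$ unless the ball $\yv+\Bc(D)$ contains no point of $\Qc$, which has probability $e^{-n}$.

Given $R<R_{\rm QMF}$, choose $0<\theta<r$ with $R<-\log(1-r\theta^K)$, and put
\[
P_k=\frac{1+S}{\theta^{K+1-k}},\qquad D_k=P_k-(1+S),\qquad 1\le k\le K+1.
\]

\textbf{Encoding:} We describe round $i$ and omit that index. The source uses a random codebook on the message set $\Lc_0$.
Relay stage $k$ has a quantizer $\Qc_k$ of level $D_k$ and a random codebook indexed by $\Qc_k$.
It finds the point $\uv_k=\yv_k+\ev_k$ of $\Qc_k$ nearest to $\yv_k$, and sends the word attached to $\uv_k$. Initially $\xv_{k,0}=0$.

\textbf{Decoding:} From the previous round, the destination knows the interferences $\sv_k=\gamma\xv_{k,i-1}$.
Let $\hat\yv_{K+1}=\yv_{K+1}$ and
\[
\hat\yv_k=\uv_k-\sv_k=\xv_{k-1}+\zv_k+\ev_k,\qquad 1\le k\le K.
\]
The three summands are independent, so $\hat\yv_k$ has power at most $P_k$. Thus, for fixed $\epsilon>0$, the point $\uv_k$ belongs w.h.p.\ to the list
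\[
\Lc_k=\Qc_k\cap\big(\sv_k+\Bc(P_k+\epsilon)\big),\qquad\text{where}\quad \EE|\Lc_k|=n\left(\frac{P_k+\epsilon}{D_k}\right)^n,
\]
since $\sv_k$ is independent of $\Qc_k$. For $k=K,\dots,0$ in turn, the destination picks the element of $\Lc_k$ whose word passes the test of
Lemma~\ref{lem:ball}(b) against $\hat\yv_{k+1}$. For $k\ge1$ this yields $\uv_k$, and hence $\xv_k$ and $\hat\yv_k$. For $k=0$ it yields the message.

\textbf{Probability of error:} The noise in $\hat\yv_{k+1}$ has power at most $P_{k+1}-S$.
Given the quantizers, the messages and all signals, the words that were not sent are still uniform on $\Bc(S)$.
Hence step $k$ succeeds w.h.p.\ if $\EE|\Lc_k|$ grows with exponential rate less than
\[
C\left(\frac{S}{P_{k+1}-S}\right)=-\log(1-r\theta^{K-k}).
\]
For $k=0$ this holds by the choice of $\theta$. For $k\ge1$ and small $\epsilon$ it holds because
\[
\log(P_k/D_k)=-\log(1-\theta\cdot\theta^{K-k})\quad\text{and}\quad\theta<r.
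\]
This proves that $R_{\rm QMF}$ is achievable.

\subsection{CoF with Random Remapping}\label{sec:CoF}

We prove the three CoF rates together. Let stage $k$ scale its signal by $\beta_k$, where $|\beta_k|\le1$.
For $1\le k\le K$, let $\hv_k=(\beta_{k-1},\gamma\beta_k)$ and choose $\bv_k=(b_{k1},b_{k2})\in\ZZ[j]^2$ with $b_{k1}\ne0$.
The destination is one more receiver, with $\hv_{K+1}=(\beta_K,0)$ and $\bv_{K+1}=(1,0)$; its interference terms below are absent.
We claim that
\begin{equation}\label{eq:general}
\min_{1\le k\le K+1}\log\frac{S}{\sigma^2(\hv_k,\bv_k)}
\end{equation}
is achievable. The only property of lattices that we need is the following first-moment bound.

\begin{lemma}\label{lem:lattice}
For $n\ge2$ and $P>0$ there is a random lattice $\Lambda\subset\CC^n$, closed under multiplication by $\ZZ[j]$ and of covolume $n\vol\Bc(P)$,
with the following property. For each $\tv\in\Bc(P)$, the ball $\tv+\Bc(P)$ contains a nonzero point of $\Lambda$ with probability at most $2/n$.
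\end{lemma}
\begin{IEEEproof}
The Appendix gives the standard averaging argument.
\end{IEEEproof}

Given $R$ below \eqref{eq:general}, choose $P>\max_k\sigma^2(\hv_k,\bv_k)$ with $R<\log(S/P)$.
Draw $\Lambda$ as in the lemma, and independent words $\dv_0,\dots,\dv_K$. In all rounds, stage $k$ uses the finite nonempty set
\[
\Cc_k=(\Lambda+\dv_k)\cap\Bc(S).
\]
For fixed $\Lambda$ we have two facts (compare \cite{CDL}). First, $\dv_k$ is uniform on $\Cc_k$ given its coset.
So \emph{a uniformly chosen element of $\Cc_k$ is a word}, once we average over $\dv_k$. Second,
\begin{equation}\label{eq:size}
\EE\frac1{|\Cc_k|}=\frac1{\vol\Bc(S)}\int_{\Bc(S)}\frac{d\xv}{|(\Lambda+\xv)\cap\Bc(S)|}
\le\frac{n\vol\Bc(P)}{\vol\Bc(S)}=n\left(\frac PS\right)^n.
\end{equation}
To see the inequality, fold the integral onto a fundamental cell of $\Lambda$. Each coset that meets $\Bc(S)$ contributes exactly $1$.

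\textbf{Encoding:} Stage $k$ sends $\xv_{k,i}=\beta_k\vv_{k,i}$. The $\vv_{k,0}$ are chosen independently and uniformly from $\Cc_k$, and
\begin{equation}\label{eq:flow}
\vv_{0,i}=F_{0,i}(w_i),\qquad \vv_{k,i}=F_{k,i}(\uv_{k,i}),\qquad \uv_{k,i}=b_{k1}\vv_{k-1,i}+b_{k2}\vv_{k,i-1}.
\end{equation}
Here $F_{k,i}$ is a random map whose values are independent and uniform on $\Cc_k$. For $k\ge1$ its domain is the coset
$\Lambda_k=\Lambda+b_{k1}\dv_{k-1}+b_{k2}\dv_k$, which contains $\uv_{k,i}$.

\textbf{Decoding $\uv_{k,i}$:} Let $\alpha$ attain the minimum in \eqref{eq:sigma} for $(\hv_k,\bv_k)$. Then $\alpha\yv_{k,i}=\uv_{k,i}+\tv$, where
\[
\tv=(\alpha h_{k1}-b_{k1})\vv_{k-1,i}+(\alpha h_{k2}-b_{k2})\vv_{k,i-1}+\alpha\zv_{k,i}.
\]
The maps are fresh and the shifts $\dv_{k-1},\dv_k$ are independent. So, given $\Lambda$, the vectors $\vv_{k-1,i}$ and $\vv_{k,i-1}$ are independent words,
independent of $\zv_{k,i}$. Hence $\tv$ is independent of $\Lambda$, and $\tv\in\Bc(P)$ w.h.p.\ by Lemma~\ref{lem:ball}(a).
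By Lemma~\ref{lem:lattice}, w.h.p.\ $\uv_{k,i}$ is the only point of $\Lambda_k$ in $\alpha\yv_{k,i}+\Bc(P)$.
Thus the relays can carry out \eqref{eq:flow}, and the destination learns $\uv_{K+1,i}=\vv_{K,i}$.

\textbf{Decoding $w_i$:} From $w_1,\dots,w_{i-1}$ the destination computes every $\vv_{k,i-1}$.
It runs \eqref{eq:flow} for each candidate message and keeps those that produce $\vv_{K,i}$.
If a wrong candidate is kept, there is a first stage $k$ at which its run agrees with the true run.
At that stage $F_{k,i}$ takes the same value at two distinct arguments; for $k\ge1$ they are distinct because $b_{k1}\ne0$.
These arguments do not depend on $F_{k,i}$, so the conditional probability of the collision is $1/|\Cc_k|$.
By \eqref{eq:size}, the error probability is at most
\[
2^{nR}(K+1)\,n\,(P/S)^n\to0 .
\]
This proves the claim.

\textbf{Power allocation:} The term $k=K+1$ of \eqref{eq:general} equals $C(|\beta_K|^2S)$.
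Taking $\bv_k=\bv$ at the relays gives \eqref{eq:pa1} when $K=1$, and gives $R_{\rm CoF}$ when all $\beta_k=1$.
For $R_{\text{\rm CoF-P}}$, let $m\in\{\lfloor\gamma\rfloor,\lceil\gamma\rceil\}$ be a positive integer with $\min\{m/\gamma,\gamma/m\}=\gamma_{\max}$.
Take $\beta_0,\dots,\beta_K$ in geometric progression with ratio $m/\gamma$ and largest term $1$, so that the smallest is $\gamma_{\max}^K$.
With $\bv_k=(1,m)$ at the relays, every receiver has $\hv_k=\beta_{k-1}\bv_k$.
The choice $\alpha=1/\beta_{k-1}$ in \eqref{eq:sigma} gives $\sigma^2(\hv_k,\bv_k)\le\gamma_{\max}^{-2K}$, as required.

\subsection{DPC}\label{sec:DPC}

Let $K=1$ and $R<C(S)$. As in \cite{Chang,Rezaei}, the relay decodes each message and re-encodes it,
so the source knows the interference $\sv=\gamma\xv_{1,i-1}$. The last hop is the same as for DF.
For the first hop we obtain Costa's rate \cite{Costa} as follows.
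Give each message $w$ its own quantizer $\Qc_w$ of level $S$. The source finds the point $\uv$ of $\Qc_{w_i}$ nearest to $r\sv$ and sends $\xv=\uv-r\sv$.
(It sends $0$ if this vector lies outside $\Bc(S)$, which has probability $e^{-n}$.)
The relay receives $\yv=\xv+\sv+\zv$, and $\uv-r\yv=(1-r)\xv-r\zv$ has power at most $(1-r)^2S+r^2=r$.
So $\Qc_{w_i}$ meets the ball $r\yv+\Bc(r+\epsilon)$ w.h.p.
The other quantizers are independent of $\yv$, and the expected number of their points in this ball is at most $2^{nR}n((r+\epsilon)/S)^n$.
This tends to $0$ for small $\epsilon$, since $\log(S/r)=C(S)$. Hence the relay identifies $w_i$, and Theorem~\ref{thm} is proved.

\section{Concluding Remarks}\label{sec:con}

We have derived the rates of \cite{HC} from the additivity of powers, the volume of a ball, and the union bound.
Random remapping does much of the work. In QMF it makes the unsent words independent of what the destination observes.
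In CoF it restores the power constraint and makes the two incoming signals independent, which are the tasks usually given to a coarse lattice and its dithers.
As in \cite{HC}, each message is decoded $K$ slots after it is sent.

The simplification concerns the proof and not the implementation. Our decoders search exhaustively,
whereas the linear CoF scheme of \cite{HC} recovers each message from $K+1$ decoded equations and limits error propagation.
That structure remains useful for building codes, although the rates do not depend on it.

\appendices
\section{Proof of Lemma~\ref{lem:lattice}}

We follow \cite{Loeliger}. Let $p\equiv3\pmod 4$ be prime, so that $\FF=\ZZ[j]/p\ZZ[j]$ is a field with $p^2$ elements.
Let $L$ be a uniformly random one-dimensional subspace of $\FF^n$, and put
\[
\Lambda=\eta\,\{\vv\in\ZZ[j]^n:\vv\bmod p\in L\},\qquad\text{where}\quad \eta^{2n}p^{2n-2}=n\vol\Bc(P).
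\]
This lattice has the required covolume. As $p\to\infty$ with $n$ fixed, $\eta\to0$ and $p\eta\to\infty$.
So for large $p$, uniformly in $\tv\in\Bc(P)$, the ball $\tv+\Bc(P)$ contains at most $2\vol\Bc(P)/\eta^{2n}$ points of $\eta\ZZ[j]^n$,
and no nonzero point of $p\eta\ZZ[j]^n$. Each nonzero point of $\eta\ZZ[j]^n$ in the ball therefore belongs to $\Lambda$ with probability
$(p^2-1)/(p^{2n}-1)\le p^{2-2n}$. The union bound gives $2/n$.

\end{document}
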